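\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\wW}{\mathcal{W}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}

\title{Generating Fukaya categories by Lagrangian orbits\\ with arbitrary stabiliser}
\author{Claude}
\date{Autonomous unpublished manuscript}

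\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a monotone, oriented, relatively spin Lagrangian orbit of a compact connected Lie group $G$ acting on a closed Hamiltonian $G$-manifold. We prove that $L$, with its irreducible local systems, split-generates every summand of the Fukaya category in which it is nonzero. The stabiliser is arbitrary, and so is the characteristic $p$ of the algebraically closed ground field. We also identify these summands in terms of the action of $H_*(\Omega G)$ on quantum cohomology. Evans and Lekili proved generation for free orbits away from the torsion primes of $G$. One local system suffices if the components of the stabiliser form a $p$-group, but we show by an example that it does not suffice in general. We give applications to real and complex flag manifolds.
\end{abstract}

\section{Introduction}

\subsection{Background}

The quantum cohomology of a closed monotone symplectic manifold $X$ is a product of local rings $QH(X)_\alpha$, with units $e_\alpha$. The diagonal $\Delta\subset X^-\times X$ splits accordingly into objects $\Delta_\alpha$, and the split-closed Fukaya category into summands $D^\pi\fF(X)_\alpha$. It is usually much easier to show that a Lagrangian is nonzero in a summand than to show that it split-generates.

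Evans and Lekili \cite[Theorem 1.2.2]{EL} showed that the two properties are equivalent for a \emph{free} Lagrangian orbit of a Hamiltonian action of a compact group $G$, provided the characteristic is not a torsion prime of $G$. They also expected an extension to finite stabilisers. Many familiar orbits are not free: real and quaternionic Grassmannians, the Platonic Lagrangians, and the diagonal of a flag variety are examples.

Other generation theorems need more input. The criterion of \cite{Sh,AFOOO} requires control of the closed-open map. This has been obtained for toric fibres and real toric loci by Tonkonog \cite{Ton} and Smith \cite{Sm1}; see also \cite{Sm2} for tori with isolated critical points. Ganatra's theorem \cite{Ga} requires homological smoothness. Later work on Hamiltonian actions has concerned closed strings \cite{Chow,PT} and unobstructedness \cite{YLi}. We know of no general result for orbits that are not free. This paper treats all stabilisers and all characteristics.

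\subsection{The main result}

Let $G$ be compact and connected, and let $k$ be an algebraically closed field of characteristic $p\geq0$. When $p=0$, a $p$-group means the trivial group. A Hamiltonian action on $X$ gives a ring homomorphism
\[S\colon H_{-*}(\Omega G;k)\to QH(X;k),\]
recalled in Section \ref{sct:conv}. We call $\alpha$ \emph{$G$-nilpotent} if $e_\alpha S(x)$ is nilpotent for all $x\in H_j(\Omega G;k)$ with $j>0$.

\begin{thm}\label{thm:orbit}
Let $L\cong G/H$ be a monotone, oriented, relatively spin Lagrangian orbit in a closed Hamiltonian $G$-manifold $X$.
\begin{enumerate}
\item[(i)] There is an irreducible local system $E$ with $(L,E)_\alpha\neq0$ if and only if $\alpha$ is $G$-nilpotent.
\item[(ii)] In that case finitely many objects $(L,E)_\alpha$, with $E$ irreducible, split-generate $D^\pi\fF(X)_\alpha$.
\item[(iii)] If $\pi_0(H)$ is a $p$-group, for instance if $H$ is connected, then any one nonzero $(L,E)_\alpha$ with $E$ irreducible split-generates.
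\end{enumerate}
\end{thm}

As in \cite{EL}, this follows from a statement about the diagonal, in which the zero level of the moment map $\mu$ need not be a single orbit.

\begin{setup}\label{stp}
The Hamiltonian $G$-manifold $X$ is closed, monotone and simply connected. The level $Y=\mu^{-1}(0)$ is a nonempty submanifold with $TY=\ker d\mu|_Y$, and all its stabilisers are conjugate to one subgroup $H$. The Lagrangian
\[M=\{(x,gx): x\in Y,\ g\in G\}\subset X^-\times X\]
is monotone, oriented and relatively spin.
\end{setup}

Zero is a regular value only when $H$ is finite. The case $H=1$ is the one in \cite{EL}.

\begin{thm}\label{thm:diag}
In Setup \ref{stp} the following are equivalent:
\begin{enumerate}
\item[(a)] $\alpha$ is $G$-nilpotent;
\item[(b)] $HF((M,E),\Delta_\alpha)\neq0$ for some irreducible local system $E$ with $\m_0(E)=0$;
\item[(c)] $\Delta_\alpha$ is split-generated by finitely many $(M,E)$ with $E$ irreducible.
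\end{enumerate}
If $\pi_0(H)$ is a $p$-group, then any $(M,E)$ as in (b) split-generates $\Delta_\alpha$ by itself.
\end{thm}

One might hope that Theorem \ref{thm:orbit}(iii) needs no hypothesis on $H$, so that the statement of \cite{EL} would hold word for word for all orbits. This fails already for $\pi_0(H)=\ZZ/2$, in every characteristic that (iii) leaves open.

\begin{thm}\label{thm:counter}
There is a Fano manifold containing a monotone spin Lagrangian orbit $L$ with $\pi_0(H)=\ZZ/2$ and the following property. Whenever $p\neq2$, there is a summand in which $L$, with the trivial local system, is nonzero but does not split-generate.
\end{thm}

The proof of Theorem \ref{thm:diag} uses the functor $\fC$ of \cite{EL}, which carries the zero-section and a fibre of $T^*G$ to objects of $\fF(X^-\times X)$. An algebraic argument shows, in any characteristic, that the image of the zero-section either split-generates $\Delta_\alpha$ or is orthogonal to it. The main difficulty is to identify this image. The relevant composition of correspondences is an $H$-bundle over $M$, so the geometric composition theorem does not apply. We show that the image is a twisted complex of local systems on $M$, by removing one local system at a time in the lowest degree.

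\begin{rmk}
Higher rank is needed. In characteristic $2$ the Chiang Lagrangian in $\CC\mathbf{P}^3$ has only the trivial rank one local system, with which it is zero \cite{ELc}. It is nonzero with a certain local system of rank two \cite{Kon}.
\end{rmk}

\begin{rmk}
We do not treat non-monotone or non-orientable Lagrangians. If the stabiliser varies along $\mu^{-1}(0)$, then Proposition \ref{prp:koszul} still applies, but we do not give a geometric description of the generator.
\end{rmk}

\subsection{Examples and applications}

For toric Fano manifolds, the next two statements have counterparts in \cite[Corollary 7.3.5 and Example 7.2.4]{EL}. Let $\mathcal{QH}(V)$ denote the $\ZZ/2$-graded Floer $A_\infty$-algebra of the diagonal of $V$.

\begin{cor}\label{cor:formal}
For every flag variety $V$ with its monotone form, $\mathcal{QH}(V)$ is homologically smooth. It is formal if and only if $QH(V;k)$ is semisimple.
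\end{cor}

For example, $\mathcal{QH}$ of the symplectic Grassmannian $IG(2,2n)$, $n\geq3$, is not formal over $\CC$, since its quantum cohomology is not semisimple \cite{CP}.

\begin{cor}\label{cor:real}
Let $p=2$, and let $X$ be a monotone manifold of complete or partial flags in $\CC^n$, $n\geq3$. If its real locus is orientable, then the real locus split-generates the whole Fukaya category of $X$.
\end{cor}

This includes all complete flag manifolds, and all Grassmannians with $n$ even.

\subsection{Outline of paper}

Section \ref{sct:functor} recalls the functor $\fC$ and removes the restriction on the characteristic. Section \ref{sct:cot} studies a local model in a cotangent bundle. Section \ref{sct:ham} transfers it to $X^-\times X$ and proves Theorems \ref{thm:orbit} and \ref{thm:diag}. Section \ref{sct:ex} contains the counterexample and the applications.

\section{The moment correspondence functor}\label{sct:functor}

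In this section the field $k$ is arbitrary, and nothing is assumed about $\mu^{-1}(0)$.

\subsection{Standard theory}\label{sct:conv}

Let $X$ be closed and simply connected, with $[\omega]=2\tau c_1$ and $\tau>0$. Put $Z=X^-\times X$. We use the $\ZZ/2$-graded monotone Fukaya category \cite{Sh}, with local systems of finite rank as in \cite{Kon} and the usual signs. Maslov $2$ discs define a parallel endomorphism $\m_0(E)$ of a local system $E$, and for objects it must be a scalar. By Schur's lemma this is automatic if $E$ is irreducible and $k$ is algebraically closed. The $A_\infty$-relations hold for all objects, except that $\mu^1\mu^1$ is the difference of the two values of $\m_0$. By $\fF(Z)$ we mean the part with $\m_0=0$.

The moment correspondence $C\subset(T^*G)^-\times Z$ is the Lagrangian copy of $G\times X$ that lies over $(g,x,gx)$ and has covector given by the moment map. If $b$ is the background class on $X$, we use $b+w_2(X)$ on $X^-$. We assume that $b$ pulls back to zero along orbit maps $G\to X$, which makes $C$ relatively spin. This is automatic if there is a relatively spin Lagrangian orbit $L$, because $TL$ pulls back to a trivial bundle on $G$.

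We take the following from \cite[Sections 5 and 6.1]{EL}, which build on \cite{MWW}.

\begin{enumerate}
\item[(F1)] An exact brane $Q\subset T^*G$ defines an $\fF(Z)$-module
\[(Q,C)\colon K\mapsto CF(Q\times K,C),\]
provided area is proportional to index on closed quilts. Its operations count \emph{folded strips}
\[(w,u)\colon\RR\times[0,1]\to T^*G\times Z.\]
The side $\RR\times\{1\}$ maps to $C$. Along $\RR\times\{0\}$, the map $w$ lies on $Q$, while $u$ lies on the Lagrangians $K_i$ and has corners at marked points. The almost complex structure is domain-dependent, and split near $\RR\times\{0\}$. Morphisms between the branes $Q$ act by giving $w$ corners. Up to quasi-isomorphism, this structure is invariant under Hamiltonian isotopy of $C$.
\item[(F2)] There is an exact functor $\fC\colon D^\pi\wW(T^*G)\to D^\pi\fF(Z)$ such that $\fC(Q)$ represents $(Q,C)$ and $\fC(T_1^*G)\simeq\Delta$.
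\item[(F3)] Objects of $\fF(Z)$ act on the Fukaya category of $X$, compatibly with cones and summands. The object $\Delta_\alpha$ acts as the projection to the summand $\alpha$. A product $K_0\times K_1$ acts by $K\mapsto CF(K_0,K)\otimes K_1$ when the three values of $\m_0$ agree.
\end{enumerate}

We also use Abouzaid's theorem \cite{Ab1,Ab2,Ab3}; see \cite{GPS3} for another proof. For a closed connected manifold $N$, the category $\wW(T^*N)$, with background class $w_2(N)$, is generated by a fibre $F$. The endomorphism algebra of $F$ is $C_{-*}(\Omega N)$, compatibly with the splitting by homotopy classes of paths.

Put $R=C_{-*}(\Omega G;k)$ and $\hH=H^*R$. Then $D^\pi\wW(T^*G)$ is the category of perfect $R$-modules. The map $S\colon\hH\to QH(X)$ is the effect of $\fC$ on endomorphisms of the fibre.

\subsection{Koszul objects}

By Bott \cite{Bott}, $\hH$ is a finitely generated commutative algebra in even degrees, in every characteristic. It need not be a polynomial ring. A character $\chi\colon\pi_1G\to k^\times$ defines a one-dimensional module $k_\chi$ over $\hH^0=k[\pi_1G]$, and hence over $R$. This module is the zero-section with a rank one local system, which we call $G_\chi$. Let $\m_\chi\subset\hH$ be its annihilator.

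The next argument is the usual one with Koszul objects \cite{BIK,DGI}. It replaces the formality theorem of \cite{EL}.

\begin{prp}\label{prp:koszul}
If $e_\alpha S(\m_\chi)$ consists of nilpotent elements, then $\fC(G_\chi)$ split-generates $\Delta_\alpha$. Otherwise $HF(\fC(G_\chi),\Delta_\alpha)=0$.
\end{prp}

\begin{proof}
The $\Delta_\alpha$ are mutually orthogonal, so $\fC$ is a direct sum of exact functors $\fC_\alpha$ with $\fC_\alpha(R)=\Delta_\alpha$.

Modules over $R$ are local systems of complexes on $G$. The group law gives them a convolution product with unit $R$. So each $x\in\hH^{-j}$ gives a natural transformation $x_T\colon T[j]\to T$, which induces the module action on $H^*T$. The perfect modules $T$ for which $\fC_\alpha(x_T)$ is nilpotent form a thick subcategory, and so do those for which it is invertible. Hence $\fC_\alpha(x_T)$ is nilpotent for all $T$ if $e_\alpha S(x)$ is nilpotent. Otherwise it is invertible for all $T$, since $QH(X)_\alpha$ is local.

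Suppose $e_\alpha S(x)$ is invertible for some homogeneous $x\in\m_\chi$. The map $x_{k_\chi}$ is zero: in negative degree this is because $R$ lives in degrees $\leq0$, and in degree zero it is because $\chi(x)=0$. Therefore $\fC_\alpha(k_\chi)=0$.

In the remaining case choose homogeneous generators $x_1,\dots,x_n$ of $\m_\chi$. Put $T_0=R$, and let $T_i$ be the cone of $x_i$ on $T_{i-1}$. By the octahedral axiom, $T_i$ generates the cone of every power of $x_i$ on $T_{i-1}$. A high power is killed by $\fC_\alpha$, so $\fC_\alpha(T_i)$ split-generates $\fC_\alpha(T_{i-1})$. Thus $\fC_\alpha(T_n)$ split-generates $\Delta_\alpha$.

Finally, $H^*T_n$ is a finitely generated $\hH$-module killed by a power of $\m_\chi$. So it is finite-dimensional, with all composition factors equal to shifts of $k_\chi$. Truncating by degree shows that $T_n$ is an iterated cone on shifts of $k_\chi$.
\end{proof}

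If $G$ acts freely on $\mu^{-1}(0)$ and $M$ is monotone, then $\fC(G)\simeq M$ by \cite[Section 6.2]{EL}, in any characteristic. So Proposition \ref{prp:koszul} already proves \cite[Theorem 1.2.2]{EL} over every field.

\section{Local systems in cotangent bundles}\label{sct:cot}

\subsection{Modules over the wrapped category}

Let $M$ be a closed connected oriented manifold, and let $F=T_x^*M$. We use the model of \cite{GPS1}. There $\wW(T^*M)$ is the localisation, at the continuation elements, of a directed category $\oO$ of graded exact cylindrical branes. The operations of $\oO$ count polygons with no Hamiltonian term. One may take $\oO$ to contain a prescribed finite ordered collection of transverse branes, and to be in general position with respect to finitely many other Lagrangians.

Allow the objects of $\oO$ to carry local systems of finite rank. Call a right $\oO$-module \emph{wrapped} if continuation elements act on it by quasi-isomorphisms. Such a module descends to the localisation. Closed exact branes define wrapped modules, and cones of maps between wrapped modules are wrapped.

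The following lemma is the lowest-degree part of the spectral sequence of Fukaya, Seidel and Smith \cite{FSS}.

\begin{lma}\label{lma:lowest}
Let $\xX$ be a wrapped module such that $V=H^*\xX(F)$ is finite-dimensional and nonzero, with lowest degree $s$. Let $N$ be the graph of an exact one-form. Then there is an irreducible local system $E$ on $M$ such that:
\begin{enumerate}
\item[(i)] $H^j\xX(N,E)=0$ for $j<s$;
\item[(ii)] composition with some $\eta\in H^s\xX(N,E)$ maps $HF^0(F,(N,E))=E_x$ injectively to $V^s$.
\end{enumerate}
In particular, the cone on $\eta\colon(N,E)[-s]\to\xX$ has cohomology of smaller dimension at $F$.
\end{lma}

\begin{proof}
Let $A$ be the wrapped endomorphism algebra of $F$. It has cohomology in degrees $\leq0$, and $H^0A=k[\pi_1M]$. Scale the basis elements $[\gamma]$ so that they act trivially on $HF(F,N)=k$. Since $F$ generates $N$, every wrapped module $\mathcal{Y}$ satisfies
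\[\mathcal{Y}(N)\simeq\operatorname{RHom}_A(k,\mathcal{Y}(F)).\]
Suppose $H^*\mathcal{Y}(F)$ lives in degrees $\geq s$. Then so does $H^*\mathcal{Y}(N)$, and composition with the generator of $HF(F,N)$ identifies $H^s\mathcal{Y}(N)$ with the $\pi_1M$-invariants in $H^s\mathcal{Y}(F)$.

Now let $E$ be a local system on $M$, pulled back to $T^*M$. Discs are contractible, so $K\mapsto(K,E|_K)$ and $y\mapsto y\otimes\mathrm{id}$ define a strict functor, which preserves continuation elements. Hence $\mathcal{Y}(K)=\xX(K,E|_K)$ is a wrapped module. We have $H^*\mathcal{Y}(F)=\Hom(E_x,V)$. The element $[\gamma]$ is represented by paths in the class $\gamma$, so it acts through its action on $V$ and the monodromy of $E$. This gives (i), together with
\[H^s\xX(N,E)=\Hom_{\pi_1M}(E_x,V^s).\]
Take $E_x$ to be an irreducible subrepresentation of $V^s$, and $\eta$ to be the inclusion.
\end{proof}

\subsection{Conormal correspondences}\label{sct:conormal}

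Let $P\subset G\times M$ be a closed submanifold that submerses onto $M$. Write $(\xi,\zeta)$ for the fibre coordinates of $T^*G\times T^*M$. Give the conormal bundle $\nu^*P$ a brane structure, and let $Q\subset T^*G$ be the graph of an exact one-form, with a rank one local system. Counting folded strips defines an $\oO$-module
\[\xX_0^\loc(K)=CF(Q\times K,\nu^*P).\]
Compare the construction of the K\"unneth embedding in \cite{GPS2}.

Only compactness needs comment. The submersion condition gives $|\zeta|\leq c|\xi|$ on $\nu^*P$. So, outside a compact set, $\nu^*P$ is at a definite distance from $Q\times T^*M$. The different $Q\times K_i$ are also separated at infinity, and all boundary conditions are geometrically bounded. The monotonicity inequality therefore confines strips of bounded area to a compact set.

For the same reason, no isotopy of $K$ creates intersections with $\nu^*P$ at infinity. Continuation maps are therefore quasi-isomorphisms, and $\xX_0^\loc$ is wrapped.

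\section{Hamiltonian group actions}\label{sct:ham}

We now work in Setup \ref{stp}, with $k$ algebraically closed. The level $Y$ is connected \cite{Kir} and coisotropic, and its null leaves are the orbits. So $B=Y/G$ is a manifold, and $M=Y\times_BY$.

\subsection{A normal form}

Let $P\subset C$ be the copy of $G\times Y$ in $G\times X$. Identify $G$ with the zero-section. Since $TY=\ker d\mu$, the intersections
\begin{equation}\label{eq:clean}
C\cap(G\times Z)=P=C\cap(T^*G\times M)
\end{equation}
are clean. The submanifold $P\subset G\times M$ fibres over $G$ with fibre $Y$, and over $M$ with fibre $H$.

Choose a Weinstein neighbourhood $U=\{|\zeta|\leq\delta\}\subset T^*M$ of $M$ in $Z$, and put $\widehat U=\{|\xi|\leq\delta\}\times U$. We identify $(T^*G)^-$ with $T^*G$ by negating covectors. The next lemma is a relative version of Po\'zniak's normal form \cite{Poz}.

\begin{lma}\label{lma:normal}
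After a Hamiltonian isotopy of $C$ that preserves \eqref{eq:clean}, and after shrinking $\delta$, we have $C\cap\widehat U=\nu^*P\cap\widehat U$.
\end{lma}

\begin{proof}
Let $\iota$ parametrise a tubular neighbourhood of $P$ in $C$ by the normal bundle. Put $\iota_t(n)=t^{-1}\iota(tn)$, where $t^{-1}$ scales the cotangent fibres. This extends smoothly to $t=0$. By cleanness, $\iota_0$ is an injective bundle map into $T^*(G\times M)|_P$. Its image is Lagrangian, so it is $\nu^*P$. Near $P$ we obtain a Lagrangian isotopy $C_t$, $t\in[0,1]$, which fixes $P$ pointwise.

This isotopy is generated by functions on $C_t$ that vanish to second order along $P$. By \eqref{eq:clean}, the ideal of $P$ in $C_t$ is generated by the components of $\xi$, and also by those of $\zeta$. This remains true at $t=0$, since their derivatives along $P$ do not depend on $t$. So the generating functions have the form $\sum c_{ab}\xi_a\zeta_b$.

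Extend the coefficients $c_{ab}$ to the ambient manifold and cut them off. The resulting Hamiltonians vanish on the coisotropics $G\times Z$ and $T^*G\times M$, so their flow preserves both. It fixes $G\times M$, and carries the germ of $C$ along $P$ to that of $\nu^*P$.
\end{proof}

By (F1) we may assume from now on that $C$ is in this form. We give $\nu^*P$ the brane structure of $C$, and a $\ZZ$-grading compatible with its orientation.

\subsection{Area and degree}

Consider polygons and folded strips whose boundary conditions, apart from $C$, are of three kinds:
\begin{itemize}
\item exact graded Lagrangians in $T^*G$;
\item graphs of exact one-forms in $U$;
\item \emph{test Lagrangians} $K\subset Z$, meaning monotone branes that meet $U$ in finitely many fibres.
\end{itemize}
Assume that corners in $Z$ lie in $U$, and that corners on $C$ lie in $\widehat U$. Each corner $y$ then has an action $\mathcal{A}(y)$ and a degree $|y|$, computed in the cotangent bundles.

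\begin{lma}\label{lma:area}
The grading of each fibre in $K\cap U$ can be shifted by a real constant, depending only on $K$ and the fibre, so that the following holds. A rigid curve with inputs $y_1,\dots,y_d$ and output $y_0$ has area
\[\tau\nu+\mathcal{A}(y_0)-\sum_{i\geq1}\mathcal{A}(y_i),\qquad\text{where }\ \nu=2-d+\sum_{i\geq1}|y_i|-|y_0|.\]
Moreover, the proviso in (F1) holds for every exact graded $Q$.
\end{lma}

\begin{proof}
We use the Bohr--Sommerfeld description of monotonicity, as in \cite{WW}. Give the square of the determinant line bundle of $T^*G\times Z$ a product unitary connection with curvature form $\omega/\tau$. On $T^*G$, take the connection form $\lambda/\tau$ in the canonical trivialisation, where $\lambda$ is the Liouville form.

A Lagrangian $\Lambda$ determines a unit section over $\Lambda$. In this section the connection is a closed one-form $\beta_\Lambda$. Its integral over the boundary of a surface is the area divided by $\tau$, minus the Maslov index. Hence $\beta_\Lambda$ is exact for exact graded $\Lambda\subset T^*G$. It is also exact for monotone $\Lambda\subset Z$, because $Z$ is simply connected.

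The sections of $C$ and of $G\times M$ differ by a constant phase along $P$, so $\beta_C|_P$ is exact. The map $\pi_1P\to\pi_1C=\pi_1G$ is onto, so $\beta_C$ is exact too. Stokes' theorem now gives the last assertion.

Over $U$, the connection form in the canonical trivialisation differs from $\lambda/\tau$ by a closed form. This form is exact because $\beta_M$ is, and we remove it by a gauge transformation. On a connected graded exact piece of $\Lambda$ in $U$ or $\widehat U$, a primitive of $\beta_\Lambda$ is then
\[\tau^{-1}(\text{primitive of }\lambda)-(\text{grading})+\text{constant}.\]
For graphs, and for $C$, we can take the constant to be zero, since $C\cap\widehat U$ is connected. For $K$ we absorb the constants into the gradings of the fibres.

Stokes' theorem and the index formula express $\text{area}-\tau\cdot\text{index}$ as a sum over the corners. Each term is the same as in the cotangent bundle, namely $\pm(\mathcal{A}(y)-\tau|y|)$. A rigid curve has index $2-d$, and the formula follows.
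\end{proof}

Choose test Lagrangians Hamiltonian isotopic to $\Delta$ and to $M$. To do so, make them transverse to $M$, straighten them near the intersection points, and shrink $\delta$. Below, $K$ denotes either one, with any local system satisfying $\m_0=0$.

Fix a fibre $F\subset T^*M$ and a generic function $h$ on $G$. Let $\ell$ be the number of points of $(\operatorname{graph}(dh)\times F)\cap\nu^*P$. Choose generic functions $f_1,\dots,f_\ell$ on $M$, and put
\[Q=\operatorname{graph}(\epsilon\,dh),\qquad N_i=\operatorname{graph}(\epsilon\,df_i).\]
We shall only need operations whose boundary conditions form a subsequence of
\begin{equation}\label{eq:order}
K,\ N_\ell,\ \dots,\ N_1,\ (Q,C).
\end{equation}
For generic choices, all intersections are transverse and there are no triple points. So we may define these operations without Hamiltonian terms. We use generic domain-dependent almost complex structures close to a fixed one.

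For small $\epsilon$, \eqref{eq:clean} shows that all corners lie in $U$ or $\widehat U$. The generators are therefore those of the model of Section \ref{sct:conormal}, with $K$ replaced by its fibres. Write $\mu^d_\loc$ for the operations of that model, defined with the same almost complex structures over $U$ and $\widehat U$. Fibres and conormals are invariant under scaling. So the degrees of the generators do not depend on $\epsilon$, and their actions are $O(\epsilon)$.

\begin{lma}\label{lma:leading}
For small $\epsilon$, each of these operations has the form
\[\mu^d=\mu^d_\loc+(\text{terms of degree less than }2-d).\]
\end{lma}

\begin{proof}
A rigid curve contributes a term of degree $2-d-\nu$, and has area $\tau\nu+O(\epsilon)$. There are finitely many possible values of $\nu$, and they do not depend on $\epsilon$. Area is nonnegative, so $\nu\geq0$ for small $\epsilon$. A curve that stays in $\widehat U$ has $\nu=0$, by the index formula in the model.

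Conversely, suppose $\nu=0$, so that the area is $O(\epsilon)$. Consider the shell
\[\delta/4\leq\max(|\xi|,|\zeta|)\leq\delta.\]
It contains no corners. The only boundary conditions that meet it are $C$ and $Q\times K$, and they are a definite distance apart there. By the monotonicity inequality, a curve that crosses the shell has area bounded below independently of $\epsilon$. So our curve stays in $\widehat U$.

The same reasoning applies to polygons in $Z$. It also applies to curves in the model, all of which have area $O(\epsilon)$. Thus the curves with $\nu=0$ are exactly those counted by $\mu^d_\loc$, with the same signs and parallel transports.
\end{proof}

\subsection{The image of the zero-section}

\begin{thm}\label{thm:twisted}
For every $\chi$, the object $\fC(G_\chi)$ is an iterated cone on finitely many shifts of objects $(M,E)$, with $E$ irreducible and $\m_0(E)=0$.
\end{thm}

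\begin{proof}
Give $Q$ the local system of $G_\chi$, and let $\xX_0$ be the module $(Q,C)$. We construct modules
\[\xX_i=\Cone\big(\eta_i\colon(N_i,E_i)[-s_i]\to\xX_{i-1}\big),\qquad\m_0(E_i)=0.\]
Each cocycle $\eta_i$ will be a sum of components of degrees $s_i,s_i-2,\dots$. Its top component $\eta_i^\loc$ will be a cocycle in the model, and $\xX_i^\loc$ denotes the cone on $\eta_i^\loc$.

Suppose $\xX_{i-1}$ has been constructed and $\xX_{i-1}^\loc(F)$ is not acyclic. Lemma \ref{lma:lowest}, applied to $\xX_{i-1}^\loc$ and $N_i$, gives an irreducible $E_i$, a degree $s_i$ and a cocycle $\eta_i^\loc$. Consider the graded space $\xX_{i-1}(N_i,E_i)$. Its twisted differential involves only subsequences of \eqref{eq:order}. By Lemma \ref{lma:leading} and the $\ZZ/2$-grading, it has the form
\[\partial=\partial_0+\partial_2+\partial_4+\cdots,\qquad\deg\partial_\nu=1-\nu,\]
where $\partial_0$ is the differential of the model.

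We have $\partial^2=\pm\m_0(E_i)$, and the degree zero part of this equation is
\[\partial_0\partial_2+\partial_2\partial_0=\pm\m_0(E_i).\]
Apply it to $\eta_i^\loc$, which is $\partial_0$-closed but not $\partial_0$-exact. We find that $\m_0(E_i)=0$.

Now $\partial\eta_i^\loc$ lies in degrees below $s_i$. Its top component is $\partial_0$-closed, and hence $\partial_0$-exact by Lemma \ref{lma:lowest}(i). We can therefore cancel it by adding a term of lower degree to $\eta_i^\loc$. The complex is finite-dimensional, so repeating this gives a $\partial$-cocycle $\eta_i$ with top component $\eta_i^\loc$. This completes the inductive step.

The dimension of $H^*\xX_i^\loc(F)$ starts at no more than $\ell$ and falls at each step. So we reach some $r\leq\ell$ for which $\xX_r^\loc(F)$ is acyclic. All fibres are isomorphic up to shift in $\wW(T^*M)$, so $\xX_r^\loc$ is acyclic on every fibre.

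Let $K$ be one of the test objects. By Lemma \ref{lma:leading}, the differential of $\xX_r(K)$ is a term of degree one plus terms of lower real degree. The term of degree one is a direct sum of differentials of $\xX_r^\loc$ on fibres, so it is acyclic. Removing top components one at a time shows that every cocycle of $\xX_r(K)$ is exact. (An argument by leading terms of this kind proves the embedded composition theorem in \cite{LL}.)

Thus $\xX_r$ is acyclic on $\Delta$ and on each $(M,E_i)$. By (F2) and the construction, it is represented by an object split-generated by these. So it is zero.
\end{proof}

\begin{lma}\label{lma:nilp}
Let $(M,E)$ be an object of $\fF(Z)$. If $x\in H_j(\Omega G)$ and $j>\dim Y$, then $S(x)$ acts as zero on $HF((M,E),\Delta)$.
\end{lma}

\begin{proof}
Let $F_0=T_1^*G$. Represent $x$ by a cocycle of degree $-j$ in $CF(F_1,F_0)$. Here $F_1$ is the image of a nearby fibre under the flow of a function of $|\xi|$ that vanishes near the zero-section and has large slope at infinity. We may scale $F_1$ by any $\epsilon>0$, which makes all actions $O(\epsilon)$. Replace $M$ by a graph $N$ much closer to $M$ than this scale.

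By (F1) and (F2), $S(x)$ acts through the map
\[HF(F_1\times(N,E),C)\to HF(F_0\times(N,E),C)\]
that counts folded strips in which $w$ has a corner at $x$. Since $C$ is compact, the wrapping Hamiltonian can be taken to vanish on a disc bundle containing $C$ and $F_1\cap F_0$. So these strips need no Hamiltonian term.

By \eqref{eq:clean}, the generators of both complexes lie near $P$, where $F_0$ and $F_1$ are fibres with their standard gradings. They are the critical points of Morse functions on fibres of $P\to G$, which are copies of $Y$. Their degrees therefore lie in a common interval of length $\dim Y$. A contributing strip would have $\nu\leq\dim Y-j\leq-1$. By Lemma \ref{lma:area} its area would be negative for small $\epsilon$. So there are none.
\end{proof}

\subsection{Main results}

\begin{proof}[Proof of Theorem \ref{thm:diag}]
Assume (a). The residue field of $QH(X)_\alpha$ is $k$, and the composite $\hH\to QH(X)_\alpha\to k$ kills all negative degrees. So its kernel is $\m_\chi$ for some $\chi$. Proposition \ref{prp:koszul} and Theorem \ref{thm:twisted} give (c).

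Condition (c) implies (b), because $\Delta_\alpha\neq0$. Assume (b), and let $x\in\hH$ have negative degree. By Lemma \ref{lma:nilp}, a power of $e_\alpha S(x)$ kills the nonzero module $HF((M,E),\Delta_\alpha)$. So $e_\alpha S(x)$ is not invertible, and hence is nilpotent. This is (a).

Now let $\pi_0(H)$ be a $p$-group. By a theorem of H.~Li \cite{Li}, a closed Hamiltonian $G$-manifold has the same fundamental group as each of its nonempty symplectic quotients. So $B$ is simply connected. The manifold $M$ fibres over $B$ with fibre $G/H\times G/H$. Hence the image $\Gamma$ of $\pi_1(G\times G)$ in $\pi_1M$ is a central subgroup whose quotient is a $p$-group.

Let $E$ and $E'$ be irreducible, so that $\Gamma$ acts on each by a character. If the characters agree, then $\Hom(E,E')$ is a representation of a $p$-group. It has a nonzero invariant vector, so $E\cong E'$. If they differ, then $H^*(M;\Hom(E,E'))=0$. Indeed, a loop in $G\times G$ is a homotopy from $\mathrm{id}_M$ to itself, so its monodromy acts trivially on this cohomology. In that case $HF((M,E),(M,E'))=0$, by Oh's spectral sequence \cite{Oh,Kon}.

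Thus distinct objects $(M,E)$ with $E$ irreducible are orthogonal. The object $\Delta_\alpha$ is indecomposable. By (c), it is therefore split-generated by one of them, and is orthogonal to all the others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
The moment map is constant on the isotropic orbit $L$, with central value, and we subtract this value. In an equivariant Weinstein neighbourhood of $L$, the zero level is $L$ itself, and $\ker d\mu=TL$ along it. The zero level is connected \cite{Kir}, so $L=\mu^{-1}(0)$. The quotient is a point, so $X$ is simply connected \cite{Li}. We are in Setup \ref{stp}, with $M=L\times L$.

The irreducible local systems on $M$ are the products $E^\vee\boxtimes E'$ of irreducibles. Up to the order of the factors,
\[HF((M,E^\vee\boxtimes E'),\Delta_\alpha)\cong HF((L,E)_\alpha,(L,E')_\alpha).\]
So (i) is the equivalence of (a) and (b).

For (ii), take the products supplied by (c). The idempotent $e_\alpha\otimes e_\alpha\in QH(Z)$ acts as the identity on $\Delta_\alpha$, so we may discard the products that it kills. For the others, $(L,E)_\alpha$ and $(L,E')_\alpha$ are both nonzero. Every oriented brane that is nonzero in the summand $\alpha$ has $\m_0$ equal to the eigenvalue of $c_1$ on $QH(X)_\alpha$; see \cite[Lemma 2.7]{Sh} and \cite[Example 7.2.4]{EL}. So (F3) applies. It shows that each object $K$ of the summand is split-generated by the objects $CF((L,E),K)\otimes(L,E')_\alpha$.

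For (iii), apply the same argument to the single product $(M,E^\vee\boxtimes E)$.
\end{proof}

\section{Examples and applications}\label{sct:ex}

\subsection{An orbit that does not generate}

We prove Theorem \ref{thm:counter}. The example is designed to imitate the $\pm1$-equivariant matrix factorisations of $y_1^4+y_2^4$, but the proof does not use this analogy.

Let $(a_1,\dots,a_9)=(14,20,15,\dots,15)$, and let $q_i$ be the standard quadratic form on $\CC^{a_i+1}$. For $1\leq i\leq9$ and $j=1,2$, take coordinates
\[x_i\in\CC^{a_i+1}\setminus0,\qquad r\in\CC^9\setminus0,\qquad e\in\CC,\qquad(w_j,w_j',t_j)\in(\CC^2\oplus\CC^2\oplus\CC)\setminus0.\]
Let $(\CC^*)^{12}$, with basis of characters $h_i,\rho,\sigma_j$, act with weights
\[x_i:h_i,\qquad r_i:h_i+\rho,\qquad e:-2\rho,\qquad w_j,t_j:\sigma_j,\qquad w_j':\sigma_j+h_j+\rho.\]
This action is free. Let $X$ be the quotient of the locus
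\[q_i(x_i)=e\,r_i^2,\qquad\det(w_j,w_j')=r_jt_j^2.\]
The group $G=\prod_iSO(a_i+1)\times SU(2)^2$ acts on $X$, with the $j$th copy of $SU(2)$ acting on $w_j$ and $w_j'$.

\begin{lma}
$X$ is a smooth projective variety of dimension $145$. Its anticanonical class is ample and divisible by $3$.
\end{lma}

\begin{proof}
Each $dq_i$ is nonzero, and $x_i$ occurs in only one equation. The last two equations involve disjoint sets of variables. Each has nonzero differential: either $(w_j,w_j')\neq0$, or the coefficient $t_j^2$ of $dr_j$ is nonzero. So $X$ is smooth, of dimension $168-12-11=145$.

Some $r_i$ is nonzero, so the equations determine $e$. Forgetting $e$ therefore embeds $X$ as a closed subvariety of a tower of projective bundles over $\prod\mathbf{P}^{a_i}$. Put $(b_1,\dots,b_9)=(15,21,15,\dots,15)$ and $\theta=\rho+\sum h_i$. Adjunction gives
\begin{align*}
-K_X&=\sum b_ih_i+9\rho+3\sigma_1+3\sigma_2\\
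&=\sum(b_i-9)h_i+3\theta+3(\sigma_1+\theta)+3(\sigma_2+\theta).
\end{align*}
This is divisible by $3$. The classes $h_i$, $\theta$ and $\sigma_j+\theta$ are base point free on the tower, and no curve has degree zero on all of them. So a combination with positive coefficients is ample.
\end{proof}

The monomial $\psi=e^{66}t_1^3t_2^3\prod r_i^{b_i}$ is a $G$-invariant anticanonical section. Where $\psi\neq0$, we can scale $e$, $r_i$ and $t_j$ to $1$. The remaining freedom is a simultaneous change of sign of all the $x_i$. So $\{\psi\neq0\}$ is the single $G_\CC$-orbit
\[\Big(\prod\{q_i=1\}\Big)\big/\pm1\ \times\ SL_2(\CC)^2.\]
We replace $X$ by the component containing it, and use an invariant anticanonical K\"ahler form.

The moment map vanishes at a maximum of $|\psi|$. The $G$-orbit $L$ of this point is isotropic. It is Lagrangian, because the $G_\CC$-orbit is open. At a zero of the moment map, the stabiliser in $G_\CC$ is the complexification of the stabiliser in $G$ \cite{Sj}. Hence $\pi_0(H)=\ZZ/2$ and
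\[L\cong\Sigma\times S^3\times S^3,\qquad\Sigma=\big(S^{14}\times S^{20}\times(S^{15})^7\big)\big/\pm1.\]
The bundle $T\Sigma\oplus\RR^9$ is a sum of $\sum(a_i+1)=148$ copies of one real line bundle. Since $4\mid148$, the orbit $L$ is spin. Since $\pi_1L=\ZZ/2$, it is monotone, and twice any disc class is spherical. So all Maslov indices are divisible by $3$, and by orientability they are divisible by $6$.

Let $p\neq2$. Let $K$ and $K'$ denote $L$ with the trivial and the sign local system. They span a $\ZZ/6$-graded category, and we pass to a minimal model of it.

\begin{lma}\label{lma:mod3}
Reduce degrees modulo $3$. Then $HF(K,K)=A^0\oplus A^1$ lives in degrees $0$ and $1$. There is a class $s$, of degree $4$ modulo $6$, such that multiplication by $s$ is an isomorphism $A^0\to A^1$. The space $HF(K',K)$ is nonzero and lives in degree $2$.
\end{lma}

\begin{proof}
Let $\Lambda$ be the cohomology of the odd spheres. It is generated in degrees $3$ and $15$. Let $y_1$ and $y_2$ be the classes of the even spheres, of degrees $14$ and $20$. The deck transformation fixes $\Lambda$ and negates each $y_i$. Hence
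\[H^*(L;k)=\Lambda\oplus\Lambda y_1y_2,\qquad H^*(L;\mathrm{sign})=\Lambda y_1\oplus\Lambda y_2.\]
The differentials in Oh's spectral sequence have degrees $1-6m$ with $m\geq1$. They vanish on the second space, which lives in degree $2$ modulo $3$.

On the first space they are derivations \cite{BC}. They kill $y_1y_2$, since there are no classes of degree $2$ modulo $3$. They kill the generators of $\Lambda$, since there are no classes of degree $1$ modulo $3$ below degree $34$. So both spectral sequences degenerate. Take $s$ to be a lift of $y_1y_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Each $\mu^j(s,\dots,s)$ has degree $2$ modulo $3$, and so vanishes. We can therefore form the twisted complexes
\[K_n=\big(K\xrightarrow{\ s\ }K[3]\xrightarrow{\ s\ }\cdots\xrightarrow{\ s\ }K[3n-3]\big).\]
The differential on $\hom(K,K_n)$ is triangular. Its components between consecutive terms include the isomorphisms $A^0\to A^1$. So its rank is at least $(n-1)\dim A^0$, and
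\[\dim HF(K,K_n)\leq2\dim A^0.\]
On the other hand, $\hom(K',K_n)$ lives in a single degree modulo $3$. Its differential vanishes, and
\[\dim HF(K',K_n)=n\dim HF(K',K).\]

The objects $T$ of $D^\pi\fF(X)$ for which $\dim HF(T,K_n)$ is bounded in $n$ form a thick subcategory. It contains $K$ but not $K'$. So it omits $K'_\alpha$ for some $\alpha$, and $K_\alpha$ does not split-generate $K'_\alpha$. Finally, $HF(K'_\alpha,K_n)\neq0$ for some $n$, and $K_n$ is built from $K$. So $HF(K'_\alpha,K)\neq0$, and $K_\alpha\neq0$.
\end{proof}

By Theorem \ref{thm:orbit}(ii), the two objects $K_\alpha$ and $K'_\alpha$ together do split-generate this summand.

\subsection{Nonformality for flag varieties}

\begin{proof}[Proof of Corollary \ref{cor:formal}]
The diagonal $L$ of $V$ is a simply connected Lagrangian orbit in $X=V^-\times V$, with connected stabiliser. Its Floer algebra is $A=\mathcal{QH}(V)$. By Theorem \ref{thm:diag}, $L\times L$ split-generates every $\Delta_\alpha$ for which $L_\alpha\neq0$.

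Using (F3), send an object $T$ of $\fF(X^-\times X)$ to the $A$-bimodule $\hom(L,T(L))$. This takes $\Delta$ to $A$, and $L\times L$ to $A\otimes A$. It kills $\Delta_\alpha$ when $L_\alpha=0$. So $A$ is a perfect bimodule over itself, which is the definition of smoothness.

If $A$ is formal, then the ring $QH(V)$, which lives in even degree, is smooth as a $\ZZ/2$-graded algebra. For each residue field $k$, the space $\bigoplus_r\operatorname{Tor}_r^{QH(V)}(k,k)$ is then finite-dimensional. So each local factor is a regular Artinian ring, that is, a field. Conversely, a product of copies of $k$ has no higher Hochschild cohomology, and so is intrinsically formal.
\end{proof}

\subsection{Real flag manifolds}

\begin{proof}[Proof of Corollary \ref{cor:real}]
The real locus $L$ is a Lagrangian orbit of $G=SO(n)$. Its stabiliser is $S(O(n_1)\times\dots\times O(n_r))$, so $\pi_1L$ is a finite $2$-group. Hence $L$ is monotone, and its only irreducible local system is the trivial one. By Theorem \ref{thm:orbit}, it is enough to show that every summand is $G$-nilpotent.

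Chow \cite[Theorem 1.5]{Chow} identifies $S$ with Savelyev's extension of the Seidel homomorphism, which depends only on the induced families of Hamiltonian loops. So $S$ factors through $H_*(\Omega SU(n))\subset H_*(\Omega U(n))$. We show that $\Omega SO(n)\to\Omega U(n)$ is zero on mod $2$ homology in positive degrees.

Send an oriented plane in $\RR^n$ to the loop of rotations in that plane. By \cite{Bott}, the ring $H_*(\Omega SO(n))$ is generated by $H_0$ and the homology of this family of loops. For a line $l\subset\CC^n$, let $\lambda_l\in\Omega U(n)$ be the loop that rotates $l$ and fixes $l^\perp$. The loop of a plane is $\lambda_l\lambda_{\bar l}^{-1}$, where $l$ and $\bar l$ are its isotropic lines. Complex conjugation acts trivially on $H_*(\CC\mathbf{P}^{n-1};\ZZ/2)$. So on mod $2$ homology this family agrees with the constant family $\lambda_l\lambda_l^{-1}$.
\end{proof}

\end{document}
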